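\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\phi{\varphi}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\e{{\rm e}}
\def\im{\operatorname{\sf Im}}
\def\re{\operatorname{\sf Re}}

\begin{document}

\title{On the unimodality of free convolutions\\ with log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a log-concave probability measure $\mu$ on the real line and a freely selfdecomposable measure $\nu$, we prove that $\mu^{\boxplus t}\boxplus\nu$ is unimodal for every $t\ge1$. This is a free version of Ibragimov's theorem, and it contains the free version of Yamazato's theorem. If the Cauchy transform of $\mu$ is only assumed to be starlike, we obtain the same conclusion for $t\ge2+\sqrt2$, and this constant is optimal.
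\end{abstract}

\section{Introduction}

The subject of this paper is the shape of the probability measures
\begin{equation}\label{eqI.1}
\lambda=\mu^{\boxplus t}\boxplus\nu,\qquad(t\ge1),
\end{equation}
where $\boxplus$ is free additive convolution, $\mu$ is log-concave and $\nu$ is freely selfdecomposable (see Section~\ref{prelim} for the definitions). For classical convolution the shape of such measures is settled by two well-known theorems. Yamazato \cite{Ya} proved that selfdecomposable laws are unimodal, and Ibragimov \cite{Ib} proved that convolution with a log-concave law preserves unimodality.

The first of these theorems has an exact counterpart in free probability. Biane proved unimodality of the freely stable laws in the appendix to \cite{BP}. Haagerup and Thorbj{\o}rnsen \cite{HaT} did the same for the free Gamma distributions, and Hasebe and Thorbj{\o}rnsen \cite{HT} extended their method to all freely selfdecomposable laws. Further results for free L\'evy processes are due to Hasebe and Sakuma \cite{HS}. All of these works concern freely infinitely divisible measures, and they rely on the free L\'evy--Khintchine representation.

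Ibragimov's theorem, on the other hand, cannot be transferred literally. Hasebe and Ueda \cite{HU} showed that for every non-degenerate $\mu$ of finite variance there is a unimodal $\nu$ such that $\mu\boxplus\nu$ is not unimodal. They also showed that the free convolution of $\mu$ with a semicircle law is unimodal whenever the classical convolutions of $\mu$ with all Cauchy laws are. Together with Ibragimov's theorem this handles \eqref{eqI.1} when $t=1$ and $\nu$ is a semicircle or a Cauchy law. We know of no earlier result valid for all log-concave $\mu$ and any other $\nu$, nor of one for the measure $\mu\boxplus\mu$.

Our main result (Theorem~\ref{main}) is that \emph{the measure \eqref{eqI.1} is always unimodal}. No symmetry or infinite divisibility is required of $\mu$, and there is no restriction on the relative scales of $\mu$ and $\nu$. For $\mu=\delta_0$ we recover the theorem of \cite{HT}, with a short proof. For $t=1$ we find that a free L\'evy process with freely selfdecomposable increments, such as a freely stable process or a free Gamma process, is unimodal at all times if its initial law is log-concave. For $\nu=\delta_0$ we find that all free convolution powers of a log-concave law are unimodal. Up to dilation these powers are the distributions of compressions by free projections \cite{NS}, so they describe the spectra of corners of large unitarily invariant random matrices. By \cite{HU}, neither of the two hypotheses on $\mu$ and $\nu$ can be replaced by unimodality.

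We prove the theorem by showing that every critical point of the Poisson integral $x\mapsto-\im G_\lambda(x+\ri y)$ is a strict local maximum. Here $G_\lambda$ is the Cauchy transform of $\lambda$. The first ingredient is that a log-concave measure $\mu$ is \emph{starlike}, in the sense that
\begin{equation}\label{eqI.2}
\im\frac{G_\mu'(z)}{G_\mu(z)}\ge0,\qquad(z\in\C^+).
\end{equation}
This property passes from $\mu$ to $\lambda$, and it determines the sign of $G_\lambda'$ at a critical point. Subordination then reduces the problem to an inequality which involves $\mu$ alone. Let $\phi$ be the angle under which a real point is seen from a fixed point $\zeta$ of $\C^+$, and let $\E$ denote averaging with respect to $\mu$, weighted by the Poisson kernel at $\zeta$. Write $\E[\e^{2\ri\phi}]=c\e^{\ri\chi}$. The inequality states that
\begin{equation}\label{eqI.3}
c+\E[\cos(4\phi-3\chi)]\ge c^3+c^2\sqrt{c^2-\sin^2\chi},
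\end{equation}
whenever $|\chi|<\pi/2$ and $|\sin\chi|<c$. Point masses give equality. For $\chi=0$ the left hand side is a positive multiple of minus the second derivative of the Poisson integral of $\mu$ at its mode. Ibragimov's theorem says that this quantity is non-negative, and the positive margin in \eqref{eqI.3} is what free convolution requires. We obtain the margin by applying the classical sign change argument behind Ibragimov's theorem to a family of test functions constructed for the purpose.

For $c\ge\frac12$ the inequality \eqref{eqI.3} follows from univalence of $G_\mu$, and this leads to a second result (Theorem~\ref{second}). The starlike measures are closed under $\boxplus$, and for starlike $\mu$ the measure \eqref{eqI.1} is unimodal as soon as
\[
t\ge2+\sqrt2.
\]
The arcsine law shows that the constant is optimal. Starlike measures were studied by Franz, Hasebe and Schlei{\ss}inger \cite{FHS}, who identified them with the selfdecomposable laws of monotone probability and with the Markov transforms of probability measures. Stability of such Markov transforms under \emph{classical} convolution was recently proved by Mergny \cite{Me}.

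One natural question is not settled here: is $\mu_1\boxplus\mu_2$ unimodal for two arbitrary log-concave measures? Our results give a positive answer if $\mu_1=\mu_2$ or if one of the two is freely selfdecomposable. In general they only show that $(\mu_1\boxplus\mu_2)^{\boxplus t}$ is unimodal for $t\ge2+\sqrt2$.

Section~\ref{prelim} lists the results that we quote from the literature. Section~\ref{sec star} treats starlike measures, and Section~\ref{sec crit} carries out the reduction to \eqref{eqI.3}. That inequality is proved in Section~\ref{sec ineq}, and the two theorems are deduced in Section~\ref{sec unimodal}. Two lemmas of Section~\ref{sec ineq} require elementary but somewhat lengthy estimates, which are placed in Appendix~\ref{app}.

\section{Background}\label{prelim}

\subsection{Free convolution and subordination}\label{PL sub}

We write $\C^+$ and $\C^-$ for the open upper and lower half planes. The Cauchy transform of a probability measure $\mu$ on $\R$ is
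\[
G_\mu(z)=\int_\R\frac{\mu(\d s)}{z-s},\qquad(z\in\C^+).
\]
It maps $\C^+$ into $\C^-$, and $zG_\mu(z)\to1$ and $z^2G_\mu'(z)\to-1$ as $z\to\infty$ along the imaginary axis. In a truncated cone of $\C^-$ with vertex $0$ one defines $R_\mu(w)=G_\mu^{\langle-1\rangle}(w)-1/w$. The measures $\mu_1\boxplus\mu_2$ and $\mu^{\boxplus t}$, $t\ge1$, are characterized by having the $R$-transforms $R_{\mu_1}+R_{\mu_2}$ and $tR_\mu$, respectively (see \cite{BV,NS,BB04}).

By the subordination theorem \cite{Bi,BB07} there are analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
\begin{equation}\label{sub1}
G_{\mu_1\boxplus\mu_2}=G_{\mu_1}\circ\omega_1=G_{\mu_2}\circ\omega_2,
\qquad
\omega_1(z)+\omega_2(z)=z+\frac1{G_{\mu_1\boxplus\mu_2}(z)}.
\end{equation}
By \cite{BB04} there is likewise an analytic map $\tilde\omega\colon\C^+\to\C^+$ such that
\begin{equation}\label{sub2}
G_{\mu^{\boxplus t}}=G_\mu\circ\tilde\omega,
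\qquad
t\tilde\omega(z)=z+\frac{t-1}{G_{\mu^{\boxplus t}}(z)}.
\end{equation}

A probability measure $\nu$ is \emph{freely selfdecomposable} if for each $a$ in $(0,1)$ it is the free convolution of its own dilation by $a$ and some probability measure. Point masses are included. Such a measure is freely infinitely divisible \cite{BT}. Hence $R_\nu$ extends analytically to $\C^-$ (see \cite{BV}), and $z=1/G_\nu(z)+R_\nu(G_\nu(z))$ on all of $\C^+$. By \cite{BV} and \cite{HST}, respectively, the extension satisfies
\begin{equation}\label{fsd}
\im R_\nu(w)\le0\quad\text{and}\quad\im\frac{\d}{\d w}\big(wR_\nu(w)\big)\le0,
\qquad(w\in\C^-).
\end{equation}

\subsection{Unimodal and log-concave measures}\label{PL lc}

A probability measure is \emph{unimodal} if, for some $s_0$ in $\R$, its distribution function is convex on $(-\infty,s_0)$ and concave on $(s_0,\infty)$. It is \emph{log-concave} if it is a point mass or has a density $f$ such that $\log f\colon\R\to[-\infty,\infty)$ is concave. Weak limits of unimodal measures are unimodal, and the log-concave measures are closed under classical convolution (see \cite{DJ}).

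We call a log-concave measure \emph{regular} if its density is smooth and strictly positive. Convolution with Gaussian laws shows that every log-concave measure is a weak limit of regular ones. For a regular measure the function $\ell=f'/f$ is continuous and non-increasing, $f'$ is integrable, and $f$ vanishes at $\pm\infty$.

\subsection{Univalent functions}\label{PL univ}

We use three classical facts (see \cite{Du}).
\begin{enumerate}[(a)]
\item An analytic function on a convex domain is univalent if its derivative takes values in an open half plane with $0$ on its boundary (Noshiro--Warschawski).
\item If $a_1\eta+a_2\eta^2+\cdots$ is a univalent map of the unit disc into itself, then $|a_2|\le2|a_1|(1-|a_1|)$ (Pick).
\item If $H$ is univalent on $\C^+$, then $|H(\ri y)-H(\ri)|\le\frac12|H'(\ri)|(y^2-1)$ for $y\ge1$. This is Koebe's growth theorem, transferred to the half plane.
\end{enumerate}

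\section{Starlike measures}\label{sec star}

Let $\mu$ be a probability measure on $\R$, let $\zeta=x+\ri y$ be a point of $\C^+$, and put $v=-\im G_\mu(\zeta)>0$. We parametrize the real line by the angle
\[
\phi=\phi(s)=\arctan\frac{s-x}{y}\in(-\tfrac\pi2,\tfrac\pi2),
\]
and for functions $h$ of $\phi$ we write
\[
\E[h]=\frac1{vy}\int_\R h(\phi(s))\cos^2\phi(s)\,\mu(\d s).
\]
Then $\E[1]=1$. We put $p_k=\E[\e^{2\ri k\phi}]$ and write $p_1=c\e^{\ri\chi}$ with $0\le c\le1$ and $-\pi<\chi\le\pi$. Since $(\zeta-s)^{-1}=-\ri y^{-1}\e^{-\ri\phi}\cos\phi$, we have
\begin{equation}\label{jets}
G_\mu(\zeta)=-v\big(\E[\tan\phi]+\ri\big),\qquad
G_\mu'(\zeta)=\frac vy\,\overline{p_1},\qquad
G_\mu''(\zeta)=\frac{\ri v}{y^2}\,(\overline{p_1}+\overline{p_2}).
\end{equation}
The functional $\E$ does not change if $\mu$ and $\zeta$ are moved by the same increasing affine map. In statements about one point we may therefore assume that $\zeta=\ri$, so that $s=\tan\phi$. By \eqref{jets}, $p_1$ and $p_2$ are weakly continuous functions of $\mu$.

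We call $\mu$ \emph{starlike} if it satisfies \eqref{eqI.2}. Part (iii) of the next lemma is a known estimate for univalent maps (see \cite{AV}), and we include its short proof.

\begin{lemma}\label{star lemma}
Let $\mu$ be starlike, and let $\zeta=x+\ri y$ be a point of $\C^+$.
\begin{enumerate}[\rm(i)]
\item $G_\mu$ is univalent, and $\Psi_\mu=-G_\mu/G_\mu'$ satisfies $\im\Psi_\mu(\zeta)\ge y$. In particular $c>0$.
\item $|p_2-p_1^2|\le2c(1-c)$.
\item $c\ge\big(y|G_\mu(\zeta)|^2/v\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $G_\mu'/G_\mu$ is not constant, so it maps $\C^+$ into $\C^+$. Hence $\log G_\mu$ is univalent by Subsection~\ref{PL univ}(a). Its imaginary part lies in $(-\pi,0)$, so $G_\mu$ is univalent too. Moreover $\Psi_\mu$ maps $\C^+$ into itself, and $\Psi_\mu(z)/z\to1$ along the imaginary axis. The inequality now follows from the Nevanlinna representation of $\Psi_\mu$.

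(ii) Let $\zeta=\ri$, and put $\eta=(\ri-z)/(\ri+z)$. Then
\[
h(\eta):=\frac{\ri\big(G_\mu(z)-\re G_\mu(\ri)\big)}{v}
=\E\Big[\frac{1+\eta\e^{-2\ri\phi}}{1-\eta\e^{-2\ri\phi}}\Big]
=1+2\overline{p_1}\eta+2\overline{p_2}\eta^2+\cdots.
\]
Thus $(h-1)/(h+1)=\overline{p_1}\eta+(\overline{p_2}-\overline{p_1}^{\,2})\eta^2+\cdots$ is a univalent map of the disc into itself, and Pick's inequality applies.

(iii) Let $\zeta=\ri$ and $F=1/G_\mu$. The function $H=(F-\re F(\ri))^2$ is univalent on $\C^+$, and $|H(\ri y)|/y^2\to1$ as $y\to\infty$. The growth theorem gives
\[
1\le\tfrac12|H'(\ri)|=\im F(\ri)\,|F'(\ri)|=\frac{cv^2}{|G_\mu(\ri)|^4}.\qedhere
\]
\end{proof}

Log-concavity enters our arguments only through the following standard observation. A prime on $T$ denotes differentiation with respect to $\phi$.

\begin{lemma}\label{sign lemma}
Let $\mu$ be a regular log-concave measure with density $f$, let $\ell=f'/f$, and let $\zeta=\ri$. Let $T$ be a $C^1$-function on $[-\frac\pi2,\frac\pi2]$, and assume that $(\phi-\phi_1)T(\phi)\ge0$ for all $\phi$, where $|\phi_1|<\frac\pi2$. Then
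\[
v\,\E[T']\ge-\ell(\tan\phi_1)\int_\R T(\phi(s))\,\mu(\d s).
\]
\end{lemma}

\begin{proof}
Since $\d\phi=\cos^2\phi\,\d s$, integration by parts gives
\[
v\,\E[T']=-\int_\R\ell(s)T(\phi(s))f(s)\,\d s.
\]
As $\ell$ is non-increasing, $(\ell(s)-\ell(\tan\phi_1))T(\phi(s))\le0$ for all $s$.
\end{proof}

\begin{proposition}\label{star prop}
\begin{enumerate}[\rm(i)]
\item Every log-concave probability measure is starlike.
\item If $\mu_1$ and $\mu_2$ are starlike, then so is $\mu_1\boxplus\mu_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\mu$ is regular and that $\zeta=\ri$. Put $k=\E[\tan\phi]$ and $T(\phi)=(\tan\phi-k)\cos^2\phi$. Then $\int T\,\d\mu=0$, so Lemma~\ref{sign lemma} gives $\E[\cos2\phi+k\sin2\phi]\ge0$. By \eqref{jets} this expectation equals $v^{-2}\im\big(G_\mu'(\ri)\overline{G_\mu(\ri)}\big)$.

(ii) Put $G=G_{\mu_1\boxplus\mu_2}$. Differentiation in \eqref{sub1} gives
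\[
\frac{G'}{G_{\mu_1}'\circ\omega_1}+\frac{G'}{G_{\mu_2}'\circ\omega_2}=1-\frac{G'}{G^2}.
\]
Hence $G'$ has no zeros, and $-G/G'=\Psi_{\mu_1}\circ\omega_1+\Psi_{\mu_2}\circ\omega_2-1/G$. By Lemma~\ref{star lemma}(i) the imaginary part of this function at $z$ is at least $\im(\omega_1(z)+\omega_2(z)-1/G(z))=\im z>0$.
\end{proof}

\section{Critical points of the Poisson integral}\label{sec crit}

With the notation of Section~\ref{sec star}, and assuming $c>0$, we put
\[
D=\frac{\sin\chi}{c},\qquad M=\frac{c+\E[\cos(4\phi-3\chi)]}{c^3}.
\]
Let $K_\mu$ be the local inverse of $G_\mu$ which sends $w=G_\mu(\zeta)$ to $\zeta$. We have $K_\mu'=1/G_\mu'$ and $K_\mu''=-G_\mu''/(G_\mu')^3$, so \eqref{jets} yields
\begin{equation}\label{Kjets}
\frac vyK_\mu'(w)=\frac{\e^{\ri\chi}}{c},
\qquad
\frac{v^2}y\im K_\mu''(w)=-\re\frac{p_1+p_2}{p_1^3}=2D^2-M.
\end{equation}
We say that $\mu$ is \emph{concave at $\zeta$} if the following implication holds:
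\begin{equation}\label{key}
|\chi|<\tfrac\pi2\ \text{ and }\ |D|<1\quad\Longrightarrow\quad M\ge1+\sqrt{1-D^2}.
\end{equation}
This is the inequality \eqref{eqI.3}. Before showing that it controls the critical points of $\lambda$, we need a bound on the second derivative of a self-map of the half plane.

\begin{lemma}\label{pick lemma}
Let $\Phi\colon\C^-\to\C^-$ be analytic, and let $w$ be a point of $\C^-$. Put $v=-\im w$, $a=-\im\Phi(w)$ and $q=-v\Phi'(w)/a$. Then $|q|\le1$, and
\[
\frac{v^2}a\im\Phi''(w)\le1+\re q-2(\im q)^2.
\]
\end{lemma}

\begin{proof}
Consider first the functions $\Phi_s(w)=(1+sw)/(s-w)$, $s\in\R$, and $\Phi_\infty(w)=w$. Let $\psi$ be the argument of $s-w$, with $\psi=0$ for $s=\infty$. For $\Phi_s$ we find that $q=-\e^{-2\ri\psi}$, and that the left hand side equals
\[
-2\sin\psi\sin3\psi=\cos4\psi-\cos2\psi=1+\re q-2(\im q)^2.
\]
By the Nevanlinna representation, a general $\Phi$ is a real constant plus $\int\Phi_s\,\sigma(\d s)$ for a finite measure $\sigma$ on $\R\cup\{\infty\}$. Both $q$ and the left hand side are then averages of the corresponding quantities for $\Phi_s$, with respect to the probability measure $-a^{-1}\im\Phi_s(w)\,\sigma(\d s)$. The lemma follows from Jensen's inequality.
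\end{proof}

\begin{proposition}\label{criterion}
Let $\mu$ be starlike, let $\nu$ be freely selfdecomposable, and let $t\ge1$. Assume that $\mu$ is concave at every point $\zeta$ of $\C^+$ at which $c>(1-1/t)^2$. Then $\lambda=\mu^{\boxplus t}\boxplus\nu$ is unimodal.
\end{proposition}

\begin{proof}
Define
\[
S(w)=\frac1t\Big(R_\nu(w)-\frac{t-1}w\Big),\qquad(w\in\C^-).
\]
Apply \eqref{sub1} to $\mu^{\boxplus t}$ and $\nu$. Then $\omega_2=1/G_\lambda+R_\nu\circ G_\lambda$, and hence $\omega_1(z)=z-R_\nu(G_\lambda(z))$. By \eqref{sub2}, the map $\omega=\tilde\omega\circ\omega_1\colon\C^+\to\C^+$ therefore satisfies
\begin{equation}\label{sub3}
G_\lambda=G_\mu\circ\omega,\qquad\frac zt=\omega(z)+S(G_\lambda(z)),\qquad(z\in\C^+).
\end{equation}
Differentiation gives $1/t=G_\lambda'\cdot\big(1/G_\mu'\circ\omega+S'\circ G_\lambda\big)$, so $G_\lambda'$ has no zeros.

Fix $z$ in $\C^+$, and put $\zeta=\omega(z)$, $y=\im\zeta$, $w=G_\lambda(z)=G_\mu(\zeta)$ and $v=-\im w$. The quantities $c,\chi,D,M$ will refer to $\mu$ and $\zeta$. The local inverses of $G_\lambda$ and $G_\mu$ near $w$ are related by
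\begin{equation}\label{Ksum}
\tfrac1tK_\lambda=K_\mu+S.
\end{equation}
By \eqref{fsd} we have $\im S\le0$ and $\im(S(w)+wS'(w))\le0$. Using Lemma~\ref{star lemma}(i), we obtain
\begin{equation}\label{lambda star}
\tfrac1t\im\big(-wK_\lambda'(w)\big)=\im\Psi_\mu(\zeta)-\im\big(wS'(w)\big)\ge y+\im S(w)=\tfrac1t\im z>0.
\end{equation}
In particular $y>-\im S(w)\ge(1-1/t)v/|w|^2$. Lemma~\ref{star lemma}(iii) then shows that $c>(1-1/t)^2$, so $\mu$ is concave at $\zeta$.

Assume now that $\im G_\lambda'(z)=0$. We claim that $\im G_\lambda''(z)>0$. The number $K_\lambda'(w)$ is real, and by \eqref{lambda star} it is positive. Since $G_\lambda''(z)=-K_\lambda''(w)/K_\lambda'(w)^3$, the claim amounts to $\im K_\lambda''(w)<0$.

Apply Lemma~\ref{pick lemma} to $\Phi=S-\ri\,(\im z)/t$, for which $a=y$ and $q=-vS'(w)/y$. The values of $\Phi$ stay away from $\R$, so the Schwarz--Pick lemma gives $|q|<1$. By \eqref{Kjets} and \eqref{Ksum},
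\[
\frac{\e^{\ri\chi}}c=q+\frac{v}{ty}K_\lambda'(w),
\]
where the last term is positive. Consequently $D=\im q\in(-1,1)$, and
\[
|\re q|<\sqrt{1-D^2},\qquad\frac{\cos\chi}c>\re q.
\]
Since $c\le1$, we also have $|\cos\chi|/c\ge\sqrt{1-D^2}$. It follows that $\cos\chi>0$, so the hypothesis of \eqref{key} is satisfied. Combining \eqref{Kjets}, \eqref{Ksum}, Lemma~\ref{pick lemma} and \eqref{key}, we get
\[
\frac{v^2}{ty}\im K_\lambda''(w)\le(2D^2-M)+(1+\re q-2D^2)<1+\sqrt{1-D^2}-M\le0.
\]
This proves the claim.

For $\epsilon>0$ consider the probability density $x\mapsto-\frac1\pi\im G_\lambda(x+\ri\epsilon)$. We have shown that its second derivative is negative at each critical point. Since it vanishes at $\pm\infty$, it has exactly one critical point and is unimodal. The corresponding measures converge weakly to $\lambda$ as $\epsilon\downarrow0$, and so $\lambda$ is unimodal.
\end{proof}

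\begin{remark}
For $\mu=\delta_0$ we have $c=1$ and $M=1+\cos\chi$ at every point, so \eqref{key} holds with equality. Proposition~\ref{criterion} thus already proves that freely selfdecomposable laws are unimodal.
\end{remark}

\section{An inequality for log-concave measures}\label{sec ineq}

We prove in this section that a log-concave measure is concave at every point of $\C^+$. Large values of $c$ are dealt with first.

\begin{lemma}\label{large c}
A starlike measure is concave at every point at which $c\ge\frac12$.
\end{lemma}

\begin{proof}
Assume that $|\chi|<\frac\pi2$ and $|D|<1$. Lemma~\ref{star lemma}(ii) gives $\E[\cos(4\phi-3\chi)]\ge c^2\cos\chi-2c(1-c)$. With $\rho=1/c\in[1,2]$ this means that
\[
M\ge1+\sqrt{\rho^2-D^2}-(\rho-1)^2.
\]
It remains to note that $\sqrt{\rho^2-D^2}-\sqrt{1-D^2}\ge\rho-1\ge(\rho-1)^2$.
\end{proof}

In the next three lemmas $\mu$ is an arbitrary probability measure, $\zeta=\ri$, and we assume that
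\begin{equation}\label{standing}
0<c\le\tfrac12,\qquad|\chi|\le b,\qquad\text{where }b=\arcsin c.
\end{equation}
Let $g(x)=(x-c)^2(x+2c)=x^3-3c^2x+2c^3$ for $x\ge c$, and let $g(x)=0$ for $x\le c$. Our test functions are
\[
T_m(\phi)=\sin(\phi-3m)\,g\big(\cos(\phi-\chi+m)\big).
\]
We call the real parameter $m$ \emph{admissible} if
\[
|m|\le\tfrac13,\qquad|\chi-m|\le b,\qquad|4m-\chi|<\tfrac\pi3.
\]
For admissible $m$, the function $T_m$ is $C^1$ and satisfies $(\phi-3m)T_m(\phi)\ge0$ on $[-\frac\pi2,\frac\pi2]$. Finally we put
\[
B(m)=(3m-\chi)^2-\tfrac83(1-2c)m^2.
\]

\begin{lemma}\label{test lemma}
If $m$ is admissible and $\E[T_m']\ge0$, then $M\ge\frac{19}6-\frac43c-B(m)/c^2$.
\end{lemma}

\begin{proof}
Put $\theta=\chi-m$, $\psi=\phi-3m$, $C=\cos(\phi-\theta)$ and $U=(C^3-3c^2C)\sin\psi$. We show first that
\begin{equation}\label{majorant}
T_m'\le U'+2c^3|\cos\psi|\quad\text{on }(-\tfrac\pi2,\tfrac\pi2).
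\end{equation}
Where $C>c$ we have $T_m=U+2c^3\sin\psi$, and \eqref{majorant} is clear. Where $C\le c$ we have $T_m'=0$, and also $C\ge-c$, because $|\theta|\le b$. Hence $|C^3-3c^2C|\le2c^3$ at such points. Moreover $|\phi-\theta|\ge\frac\pi3>|3m-\theta|$ there, so $\sin\psi$ and $\sin(\phi-\theta)$ have the same sign. Now \eqref{majorant} follows from
\[
U'=(C^3-3c^2C)\cos\psi+3(c^2-C^2)\sin\psi\,\sin(\phi-\theta).
\]

Expanding $U$ in harmonics and using $3m+3\theta=3\chi$, we find that
\[
U'=\tfrac12\cos(4\phi-3\chi)-\tfrac14\cos(2\phi+3m-3\theta)+(\tfrac34-3c^2)\cos(2\phi-3m-\theta).
\]
For any constant $\delta$ we have $\E[\cos(2\phi+\delta)]=c\cos(\chi+\delta)$. Therefore
\[
2\E[U']=\E[\cos(4\phi-3\chi)]-\tfrac c2\cos(6m-2\chi)+c(\tfrac32-6c^2)\cos2m.
\]
Furthermore
\[
\E[|\cos\psi|]\le\E[\cos^2\psi]^{1/2}\le\sqrt{\tfrac{1+c}2}\le\tfrac{17}{24}+\tfrac c3,
\]
where the squares of the last two quantities differ by $(\frac1{24}-\frac c3)^2$. Taking expectations in \eqref{majorant} now gives
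\[
M\ge\frac{19}6-\frac43c-\frac{\sin^2(3m-\chi)-(3-12c^2)\sin^2m}{c^2}.
\]
To finish, note that $3-12c^2\ge3(1-2c)\ge0$, and that $\sin^2m\ge\frac89m^2$ for $|m|\le\frac13$.
\end{proof}

If $3m$ is the angle of the mode of $\mu$, then Lemma~\ref{sign lemma} gives $\E[T_m']\ge0$. The resulting bound is too weak when the mode is far away, and in that case we use one of two extreme values of $m$. Put $\beta=\frac43c-c^2$ and
\[
m^*(\chi)=\max\Big\{\frac{\chi+\beta}4,\frac\chi2+\frac\beta6\Big\},\qquad
m_+(\chi)=\min\{m^*(\chi),\chi+b\},\qquad
m_-(\chi)=-m_+(-\chi).
\]
We abbreviate $m_\pm=m_\pm(\chi)$. The following two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{range lemma}
\begin{enumerate}[\rm(i)]
\item We have $m_-\le m_+$, and every $m$ in $[m_-,m_+]$ is admissible.
\item For every $m$ in $[m_-,m_+]$ we have $B(m)\le c^2(\frac76-\frac43c)+\frac9{20}\chi^2$.
\end{enumerate}
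\end{lemma}

\begin{lemma}\label{endpoint lemma}
We have
\[
\int_\R T_{m_+}(\phi(s))\,\mu(\d s)\le0\le\int_\R T_{m_-}(\phi(s))\,\mu(\d s).
\]
\end{lemma}

\begin{proposition}\label{key prop}
A log-concave probability measure is concave at every point of $\C^+$.
\end{proposition}

\begin{proof}
Let $\zeta=\ri$. By Proposition~\ref{star prop}(i) and Lemma~\ref{large c} we may assume that $0<c<\frac12$, $|\chi|<\frac\pi2$ and $|D|<1$. These conditions are open and imply \eqref{standing}. Since $M$ and $D$ are determined by $p_1$ and $p_2$, we may also assume that $\mu$ is regular.

There is an $m$ in $[m_-,m_+]$ such that
\begin{equation}\label{good m}
\ell(\tan3m)\int_\R T_m(\phi(s))\,\mu(\d s)\le0.
\end{equation}
Indeed, by Lemma~\ref{endpoint lemma} we can take $m=m_+$ if $\ell(\tan3m_+)\ge0$, and $m=m_-$ if $\ell(\tan3m_-)\le0$. In the remaining case $\ell(\tan3m)$ vanishes for some $m$ in between.

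From \eqref{good m} and Lemma~\ref{sign lemma} we get $\E[T_m']\ge0$. Lemmas~\ref{test lemma} and \ref{range lemma} then give
\[
M\ge2-\frac9{20}\,\frac{\chi^2}{c^2}.
\]
As $|\chi|\le\frac\pi6$, we have $\sin^2\chi\ge9\chi^2/\pi^2\ge\frac9{10}\chi^2$. Hence $M\ge2-\frac12D^2\ge1+\sqrt{1-D^2}$.
\end{proof}

\section{Unimodality}\label{sec unimodal}

The two results announced in the introduction now follow.

\begin{theorem}\label{main}
Let $\mu$ be a log-concave probability measure on $\R$, and let $\nu$ be a freely selfdecomposable probability measure. Then $\mu^{\boxplus t}\boxplus\nu$ is unimodal for every $t\ge1$. In particular $\mu\boxplus\nu$ and $\mu^{\boxplus t}$ are unimodal.
\end{theorem}

\begin{proof}
The measure $\mu$ is starlike by Proposition~\ref{star prop}(i), and it is concave at every point by Proposition~\ref{key prop}. Thus Proposition~\ref{criterion} applies.
\end{proof}

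For example, the free convolution of a classical Gamma distribution with parameter at least $1$ and any free Gamma distribution is unimodal. The normal law is freely selfdecomposable \cite{HST}, so its free convolution with any log-concave law is unimodal as well.

\begin{theorem}\label{second}
\begin{enumerate}[\rm(i)]
\item Let $\mu_1,\ldots,\mu_n$ be starlike (for instance log-concave), and let $\nu$ be freely selfdecomposable. Then $(\mu_1\boxplus\cdots\boxplus\mu_n)^{\boxplus t}\boxplus\nu$ is unimodal for every $t\ge2+\sqrt2$.
\item There is a starlike measure $\mu$ such that $\mu^{\boxplus t}$ is not unimodal for any $t$ in $[1,2+\sqrt2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The measure $\mu_1\boxplus\cdots\boxplus\mu_n$ is starlike by Proposition~\ref{star prop}(ii). For $t\ge2+\sqrt2$ we have $(1-1/t)^2\ge\frac12$, so the statement follows from Lemma~\ref{large c} and Proposition~\ref{criterion}.

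(ii) Let $\mu$ be the arcsine law on $[-2,2]$. Then $G_\mu(z)=(z^2-4)^{-1/2}$, and
\[
\frac{G_\mu'(z)}{G_\mu(z)}=-\frac12\Big(\frac1{z-2}+\frac1{z+2}\Big),
\]
so $\mu$ is starlike. With $d=2t$, the measure $\mu^{\boxplus t}$ is the Kesten--McKay law with density
\[
\frac{d\sqrt{4(d-1)-x^2}}{2\pi(d^2-x^2)},\qquad(x^2<4(d-1)).
\]
This density has a strict local minimum at $0$ when $d^2<8(d-1)$, which is the case for $2\le d<4+2\sqrt2$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{range lemma} and \ref{endpoint lemma}}\label{app}

Throughout the appendix we assume \eqref{standing}. It implies that
\begin{equation}\label{numbers}
b\le\tfrac\pi3c\le\tfrac\pi6,\qquad\tfrac56c\le\beta\le\tfrac5{12}.
\end{equation}
We put
\[
\theta=\chi-m_+,\qquad\phi_1=3m_+,\qquad A=\phi_1-\theta=4m_+-\chi.
\]
According to the definition of $m_+$, one of the following cases occurs.
\begin{enumerate}[(I)]
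\item $3\chi\le\beta$ and $m_+=(\chi+\beta)/4$. Then $-b\le\theta\le0$ and $A=\beta$.
\item $3\chi>\beta$ and $m_+=\chi/2+\beta/6$. Then $\theta=\chi/2-\beta/6$ and $A=2\theta+\beta=\chi+\frac23\beta$. By \eqref{numbers}, $0<\theta\le(\frac\pi6-\frac5{36})c<\frac25c$.
\item $3\chi\le\beta$ and $m_+=\chi+b<(\chi+\beta)/4$. Then $\theta=-b$ and $b\le A\le\beta$.
\end{enumerate}
In all three cases we have
\begin{equation}\label{all cases}
|\theta|\le b,\qquad0<A\le\tfrac\pi6+\tfrac5{18}<\tfrac\pi3,\qquad
\tfrac\chi4\le m_+\le\tfrac\pi{12}+\tfrac5{72}<\tfrac13.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{range lemma}]
(i) By \eqref{all cases}, $m_+$ is admissible and $m_+\ge\chi/4$. The admissibility conditions are invariant under $(m,\chi)\mapsto(-m,-\chi)$, so $m_-$ is admissible too, and $m_-\le\chi/4$. The admissible values of $m$ form an interval, and (i) follows.

(ii) The function $B$ is convex in $m$ and invariant under $(m,\chi)\mapsto(-m,-\chi)$. Moreover $[m_-,m_+]\subseteq[-m^*(-\chi),m^*(\chi)]$. It is therefore enough to prove the inequality for $m=(\chi+\beta)/4$ and for $m=\chi/2+\beta/6$, for all real $\chi$. Write $\chi=c\eta$.

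For $m=(\chi+\beta)/4$ we have
\[
\frac{B(m)}{c^2}=\frac{(4-3c-\eta)^2}{16}-\frac{1-2c}6\Big(\frac43-c+\eta\Big)^2.
\]
Since $x^2\ge x-\frac14$, it suffices to show that
\[
\frac76-\frac43c+\frac9{20}\eta^2-\frac{(4-3c-\eta)^2}{16}+\frac{1-2c}6\Big(\frac{13}{12}-c+\eta\Big)\ge0.
\]
The coefficient of $c^2$ on the left is $\frac13-\frac9{16}<0$, so we only need to check $c=0$ and $c=\frac12$. The left hand side then equals
\[
\tfrac{25}{72}+\tfrac23\eta+\tfrac{31}{80}\eta^2\quad\text{and}\quad
\tfrac7{64}+\tfrac5{16}\eta+\tfrac{31}{80}\eta^2,
\]
respectively. Both polynomials have negative discriminant.

For $m=\chi/2+\beta/6$ we have $B(m)/c^2\le\frac14(\frac43-c+\eta)^2$. The function
\[
\tfrac76-\tfrac43c+\tfrac9{20}\eta^2-\tfrac14\big(\tfrac43-c+\eta\big)^2
\]
is concave in $c$. At $c=0$ and $c=\frac12$ it equals
\[
\tfrac{13}{18}-\tfrac23\eta+\tfrac15\eta^2\quad\text{and}\quad
\tfrac{47}{144}-\tfrac5{12}\eta+\tfrac15\eta^2,
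\]
and again both discriminants are negative.
\end{proof}

For Lemma~\ref{endpoint lemma} we compare $T_{m_+}$ with a function whose integral is determined by $p_1$. Put $\phi_2=\phi_1+c^2$. Then $\phi_2<\frac54$. Also $\phi_2>0$. This is clear in cases (II) and (III), where $\phi_1\ge0$, and in case (I) we have $\phi_2=\frac34\chi+c+\frac14c^2>(1-\frac\pi4)c$. With $s=\tan\phi$ and $C=\cos(\phi-\theta)$ we define
\[
r(s)=\frac{g(C)}{\cos^3\phi},\qquad
L(s)=s+\cot\phi_2=\frac{\cos(\phi-\phi_2)}{\cos\phi\,\sin\phi_2},\qquad
s_1=\tan\phi_1.
\]
Both $r(s_1)$ and $L(s_1)$ are positive, and we put $N=r(s_1)/L(s_1)$.

\begin{lemma}\label{crossing}
We have $r(s)\ge NL(s)$ for $s\le s_1$, and $r(s)\le NL(s)$ for $s\ge s_1$.
\end{lemma}

\begin{proof}
Put $\Lambda(s)=\cos\theta+s\sin\theta=C/\cos\phi$ and $\sigma=\sqrt{1+s^2}$. On the interval where $C>c$ we have
\begin{equation}\label{r formula}
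r=\Lambda^3h(C)=\Lambda^3-3c^2\Lambda\sigma^2+2c^3\sigma^3,
\end{equation}
where $h(C)=(1-c/C)^2(1+2c/C)$ is increasing in $C$. Outside this interval $r=0$. Within it,
\begin{align}
r'&=3(\Lambda-c\sigma)\big((\Lambda+c\sigma)\sin\theta-2c^2s\big),\label{r1}\\
r''&=6\big(\Lambda\sin^2\theta-c^2(\Lambda+2s\sin\theta)+c^3(2\sigma-\sigma^{-1})\big).\label{r2}
\end{align}
In case (III) the last factor in \eqref{r1} is $-c(\cos b+cs+c\sigma)<0$. Then $r$ is non-increasing on $\R$ while $L$ is increasing, and the lemma follows. We assume from now on that (I) or (II) holds.

\medskip\noindent\emph{Step 1.} The function $\Lambda^3/L$ is non-increasing on the part of $(-\infty,s_1]$ where $L$ and $\Lambda$ are positive.

In case (I) this is clear, since $\Lambda$ is non-increasing. In case (II) the logarithmic derivative is $3/(s+\cot\theta)-1/(s+\cot\phi_2)$, so we must show that
\begin{equation}\label{cot}
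2\tan\phi_1+3\cot\phi_2\le\cot\theta.
\end{equation}
Here $\phi_2=3\theta+\frac43c<\frac54$, $0<\phi_1<1$ and $\theta<\frac25c\le\frac15$. Using $\cot\theta\ge\theta^{-1}-\theta/2$ and $\cot\phi_2\le\phi_2^{-1}-\phi_2/3$, we get
\[
\cot\theta-3\cot\phi_2\ge\frac{4c}{3\theta\phi_2}+\phi_2-\frac\theta2\ge\frac83+\phi_1-\frac1{10}.
\]
Since $2\tan\phi_1-\phi_1\le2\tan1-1<2.2$, this proves \eqref{cot}.

\medskip\noindent\emph{Step 2.} We have $r\le NL$ on $[s_1,\infty)$.

Since $A>0$, the function $C$ is decreasing for $\phi\ge\phi_1$. In case (I) it follows from \eqref{r formula} that $r$ is non-increasing on $[s_1,\infty)$, which suffices.

In case (II), \eqref{r formula} and Step~1 give $r'(s_1)\le N$. Let $s_2=\tan(\theta+\arccos c)$ be the right end point of the support of $r$, so that $r'(s_2)=0$. The function $r''$ in \eqref{r2} is convex, because $(2\sigma-\sigma^{-1})''=3\sigma^{-5}$. Moreover
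\[
r''(0)=6\big((\sin^2\theta-c^2)\cos\theta+c^3\big)<0,
\]
since $\theta<\frac25c$ and $c\le\frac12$. Hence $r''$ changes sign at most once on $[0,s_2]$, and then from negative to positive. As $s_1>0$, the maximum of $r'$ on $[s_1,s_2]$ is attained at an end point. Thus $r'\le N$ on $[s_1,\infty)$, as required.

\medskip\noindent\emph{Step 3.} We have $r\ge NL$ on $(-\infty,s_1]$.

Only points with $L>0$, that is, with $\phi>\phi_2-\frac\pi2$, need to be considered. Put $\phi_0=\theta-A$, and note that $\phi_0<\min\{0,\theta\}$ in both cases. For $\phi$ in $[\phi_0,\phi_1]$ we have $h(C)\ge h(\cos A)$, so $r/L\ge N$ by Step~1. It remains to show that $r/L$ is non-increasing for $\phi$ in $(\phi_2-\frac\pi2,\phi_0]$, if this interval is non-empty.

Let $b'=\arcsin(\frac65c)$. We have $b'\le\frac43c$, since $\sin(\frac43c)\ge\frac43c(1-\frac2{27})>\frac65c$. Put $\phi_3=\theta+b'$. Then
\begin{equation}\label{gap}
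\phi_2-\phi_3=A+c^2-b'\ge A-\beta=2\max\{\theta,0\}.
\end{equation}
For $\phi$ in the interval considered, $x=\theta-\phi$ therefore lies in $(0,\frac\pi2-b')$, and $C=\cos x>\frac65c$. We use the two inequalities
\[
\frac{g'(C)}{g(C)}=\frac2{C-c}+\frac1{C+2c}\le\frac2C+\frac1{C-\frac65c},
\qquad
\frac{\sin x}{\cos x-\sin b'}\le\tan(x+b').
\]
After clearing denominators they reduce to $(C-2c)^2\ge0$ and $\sin(x+b')\le1$, respectively. Since $r/L$ is a positive multiple of $g(C)/(\cos^2\phi\,\cos(\phi-\phi_2))$, they give
\[
\frac{\d}{\d\phi}\log\frac rL\le2\big(\tan\phi-\tan(\phi-\theta)\big)-\big(\tan(\phi-\phi_3)-\tan(\phi-\phi_2)\big).
\]
In case (I) the right hand side is non-positive, because $\theta\le0$ and $\phi_3\le\phi_2$. In case (II) we have
\[
-\tfrac\pi2<\phi-\phi_2\le\phi-\phi_3\le\phi-\theta\le\phi<0,
\]
and the derivative of $\tan$ is decreasing on $(-\frac\pi2,0)$. The right hand side is then at most $\big(2\theta-(\phi_2-\phi_3)\big)/\cos^2(\phi-\phi_3)$, which is non-positive by \eqref{gap}.
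\end{proof}

\begin{proof}[Proof of Lemma~\ref{endpoint lemma}]
We have $T_{m_+}(\phi)=r(s)\sin(\phi-\phi_1)\cos^3\phi$. Lemma~\ref{crossing} therefore gives
\[
T_{m_+}(\phi)\le\frac N{\sin\phi_2}\,\sin(\phi-\phi_1)\cos(\phi-\phi_2)\cos^2\phi.
\]
Integrating with respect to $\mu$, we obtain
\begin{equation}\label{last}
\int_\R T_{m_+}(\phi(s))\,\mu(\d s)\le\frac{Nv}{2\sin\phi_2}\big(\sin(c^2)-c\sin\tau\big),
\qquad\tau=6m_+-\chi+c^2.
\end{equation}
In the cases (I), (II) and (III), respectively,
\[
\tau=\tfrac12\chi+2c-\tfrac12c^2\ge\tfrac74c-\tfrac12b,\qquad
\tau=2\chi+\tfrac43c\ge\tfrac43c,\qquad
\tau=5\chi+6b+c^2.
\]
By \eqref{standing} and \eqref{numbers}, $\tau\ge b$ in each case. Also $\tau\le6m^*(\chi)-\chi+c^2<2<\pi-b$. Hence $c\sin\tau\ge c^2\ge\sin(c^2)$, and the right hand side of \eqref{last} is non-positive. This is the first inequality of the lemma.

The second inequality follows by applying the first to the image of $\mu$ under $s\mapsto-s$. This reflection leaves $c$ unchanged and replaces $\chi$ by $-\chi$, and the function $T_{m_+}$ belonging to the reflected measure is $\phi\mapsto-T_{m_-}(-\phi)$.
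\end{proof}

\end{document}
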